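\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Sos}{\mathfrak S}
\newcommand{\Len}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}

\begin{document}
\title{A short proof of modularity and unitarity for $SU(N)_L$-SOS algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Hayashi's theorem that the comodules of the $SU(N)_L$-SOS algebra form a modular tensor category with the Kac--Peterson $S$-matrix, unitary at suitable roots of unity. The proof works directly with paths in the Weyl alcove and assumes no result on quantum groups, Hecke algebras or flat connections.
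\end{abstract}
\maketitle

\section{Introduction}

The L-operators of a lattice model of face type generate a face algebra, and the comodules of a face algebra form a monoidal category. In \cite{H}, T.~Hayashi studied the face algebra $\Sos(A_{N-1};t)_\epsilon$ of the RSOS model of type $A_{N-1}$ and level $L$. He proved that its comodule category has the fusion rules of the $SU(N)_L$-WZW model, is modular with the Kac--Peterson $S$-matrix, and is unitary for suitable $t$ \cite[Theorems 7.5 and 11.3, Corollary 11.4]{H}. By \cite{Turaev}, this yields a unitary 3-dimensional TQFT.

The original proof uses the structure theory of flat face models, Wenzl's irreducibility theorem, two sections of inductive formulas for an exterior algebra, a cofactor formula for the antipode, and the Drinfeld and Woronowicz functionals. The $S$-matrix is then identified, and shown to be invertible, by comparison with the modular category of $U_q(\mathfrak{sl}_N)$.

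In this paper we prove the same results, for all $N\ge2$, $L\ge1$ and all of Hayashi's parameters, without these tools. We regard the algebra as the universal one for which two maps of path spaces are comodule maps: the Boltzmann weight $w$ and a determinant form $\beta$. There are four steps.
\begin{enumerate}
\item The form $\beta$ slides through crossings. It suffices to test this on one path for each edge, chosen so that each side has a single nonzero term.
\item Because of the braiding, the functor $M\mapsto M(0,-)$ is faithful. The Jucys--Murphy operators then split the path spaces into simple comodules.
\item Splitting off the first or the last argument of $\beta$ gives the two evaluation maps. Their ratio is the pivotal structure, so the quantum dimensions can be read off.
\item One Vandermonde expansion shows that the columns of $S$ are eigenvectors for the Pieri rule with known eigenvalues. This gives both the formula for $S$ and its invertibility.
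\end{enumerate}
Unitarity then needs only the symmetry of a $2\times2$ matrix. We assume the definition of the comodule category and textbook facts on ribbon categories, which are recalled where they are used.

Next we describe related work. Categories of this type are also obtained from skein theory \cite{Blanchet} and from quantum groups, where unitarity is due to Wenzl \cite{Wenzl98}; see \cite{CGP} for a recent announcement on vertex algebras. The description by a Hecke operator and a determinant goes back to \cite{Wor,KW}, as does the idea of obtaining duals from the determinant. It is carried over to graphs in \cite{Pfeiffer,CE}, where the fusion category is taken as given. Determinant tensors for the dynamical $R$-matrix are studied in \cite{HIOPT}. Step (2) is a categorical form of flatness \cite{Ocneanu,H}, combined with a proof of Wenzl's theorem \cite{Wenzl88} in the manner of \cite{OV}. The particle picture of Sect.~3 and the eigenvector description of the Kac--Peterson matrix appear in \cite{KS}. Hopf link invariants are reduced to exterior powers in \cite{H,ML}, and the expansion in step (4) is of the kind used for Macdonald's operators \cite[VI.3]{Macdonald}. What we add is the test path in step (1) and the combination of these ideas into a direct proof.

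Sect.~2 recalls face algebras, and Sect.~3 the SOS model. In Sect.~4 we define the algebra and classify its comodules. Sect.~5 and 6 give the ribbon and unitary structures. The main theorem is in Sect.~7, where we also correct a sign in the printed $S$-matrix. Sect.~8 contains the calculation for step (1).

\section{Face algebras and their comodules}

Let $\G$ be a finite oriented graph with vertex set $\V$, and let $\G^m$ be its set of paths of length $m$, with $\G^0=\V$. A \emph{graded space} is a finite-dimensional complex vector space $M=\bigoplus_{\lambda,\mu\in\V}M(\lambda,\mu)$. Graded spaces form a monoidal category under the truncated tensor product
\[
(M\otimes M')(\lambda,\mu)=\bigoplus_\nu M(\lambda,\nu)\otimes_\C M'(\nu,\mu).
\]
Let $X^m=\C\G^m$, graded by source and range. Then $\one=X^0$ is the unit, and $X^m$ is the $m$-th tensor power of $X=X^1$.

The face algebra $\HH(\G)$ has a basis $e\binom pq$ $(p,q\in\G^m,\ m\ge0)$. The product concatenates the upper paths and the lower paths, and is zero if either concatenation is impossible. The matrices $E_m=[e\binom pq]_{p,q\in\G^m}$ carry the matrix coproduct and counit.

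Given a set $\Phi$ of graded maps $f\colon X^m\to X^n$, let $\HH(\G,\Phi)$ be the quotient by the ideal generated by the entries of the matrices $E_nf-fE_m$. This ideal is spanned by the entries of the analogous matrices for the maps $\id\otimes f\otimes\id$. Hence it is a coideal, and the quotient is a face algebra.

We recall from \cite{FA} that the finite-dimensional right comodules of a face algebra are graded spaces, that comodule maps are graded, and that the coaction $u\otimes v\mapsto\sum u_{(0)}\otimes v_{(0)}\otimes u_{(1)}v_{(1)}$ makes these comodules a monoidal category with unit $\one$. The coaction on $X^m$ is $q\mapsto\sum_pp\otimes e\binom pq$. Thus $f\colon X^m\to X^n$ is a comodule map if and only if $E_nf=fE_m$. All comodules below are finite-dimensional.

\begin{lem}\label{subq}
Every $\HH(\G,\Phi)$-comodule is a subquotient of a finite direct sum of comodules $X^m$.
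\end{lem}
\begin{proof}
The coaction embeds a comodule in a sum of copies of $\HH(\G,\Phi)$, and $\HH(\G,\Phi)$ is the sum of the images of the comodule maps $q\mapsto e\binom pq$.
\end{proof}

For a graded operator $w$ on $X^2$, we write $w_m$ for its action on the $m$-th and $(m+1)$-th edges of a path.

\begin{lem}\label{braid}
Let $w$ be a graded automorphism of $X^2$ with $w_1w_2w_1=w_2w_1w_2$, and let $\beta\colon X^N\to\one$ be a graded map such that
\begin{equation}\label{slide}
(\id_X\otimes\beta)\,w_1^{s}w_2^{s}\cdots w_N^{s}=\beta\otimes\id_X\qquad(s=\pm1).
\end{equation}
Then the category of $\HH(\G,\{w,\beta\})$-comodules has a unique braiding $c$ with $c_{X,X}=w$.
\end{lem}
\begin{proof}
Let $w_{m,n}\colon X^m\otimes X^n\to X^n\otimes X^m$ be the operator of the positive braid which crosses $m$ strands with $n$ strands. These comodule isomorphisms satisfy the hexagon identities. They are natural in both variables for the maps $\id\otimes w\otimes\id$ by the braid relation, and for the maps $\id\otimes\beta\otimes\id$ by \eqref{slide}.

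Define $\mathcal R\bigl(e\binom pq,e\binom{p'}{q'}\bigr)$ to be the coefficient of $p'\otimes p$ in $w_{m,n}(q\otimes q')$, or $0$ if either pair is not composable. The naturality just noted says that $\mathcal R$ vanishes on the defining ideal in each variable. Therefore
\[
c(u\otimes v)=\sum v_{(0)}\otimes u_{(0)}\,\mathcal R(u_{(1)},v_{(1)})
\]
is defined on all pairs of comodules, is natural, and extends $w_{m,n}$. The maps $w_{m,n}^{-1}$ extend in the same way. By Lemma \ref{subq} and naturality, $c$ is a comodule isomorphism, satisfies the hexagon identities, and is unique.
\end{proof}

\section{$SU(N)_L$-SOS models}

From now on we fix $N\ge2$, $L\ge1$, $\ell=N+L$ and a primitive $2\ell$-th root of unity $t$. We also fix signs $\epsilon,\iota$ and a number $\zeta$ with
\begin{equation}\label{param}
\zeta^N=\epsilon^{N-1}t,\qquad\iota^N=1.
\end{equation}
The number $[n]=(t^n-t^{-n})/(t-t^{-1})$ is real, and vanishes exactly when $n\in\ell\Z$.

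Let $\hat i$ be the orthogonal projection of the $i$-th unit vector of $\mathbb R^N$ to the hyperplane where the coordinates sum to zero. For $I\subset\{1,\dots,N\}$ put $\hat I=\sum_{i\in I}\hat i$. Put $\Lambda_k=\hat1+\dots+\hat k$ and $\rho=\sum_i(N-i)\hat i$. For a weight $\lambda=\sum_i\lambda_i\hat i$, with $\lambda_i\in\Z$ and $\lambda_N=0$, we set
\[
|\lambda|=\sum_i\lambda_i,\qquad d_{ij}(\lambda)=\lambda_i-\lambda_j+j-i,\qquad
D(\lambda)=\prod_{i<j}\frac{[d_{ij}(\lambda)]}{[j-i]}.
\]
The graph $\G$ has the vertex set $\V=\{\lambda\mid L\ge\lambda_1\ge\dots\ge\lambda_N=0\}$, and an edge from $\lambda$ to $\lambda+\hat i$ whenever both lie in $\V$. The path with source $\lambda$ and \emph{steps} $i_1,\dots,i_m$ is written $(\lambda\,|\,i_1,\dots,i_m)$. Every $\lambda\in\V$ is reached from $0$ in $|\lambda|$ steps, row by row.

Picture $\lambda\in\V$ as $L$ balls in boxes indexed by $\Z/N\Z$, with $b_1=L-\lambda_1$ balls in box $1$ and $b_i=\lambda_{i-1}-\lambda_i$ balls in box $i$ for $2\le i\le N$. The step $i$ moves a ball from box $i$ to box $i+1$, so it is allowed exactly when box $i$ is not empty. For every weight we have $d_{i-1,i}\equiv b_i+1\pmod\ell$. For $\lambda\in\V$ we have
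\begin{gather}
0<d_{ij}(\lambda)<\ell\quad(i<j),\label{alcove}\\
\lambda+\hat I\notin\V\ \Longrightarrow\ d_{i-1,i}(\lambda+\hat I)\in\ell\Z\ \text{ for some }i,\label{wall}
\end{gather}
the latter because some $b_i$ becomes $-1$. In particular, $D(\lambda+\hat I)\ne0$ if and only if $\lambda+\hat I\in\V$.

For a path $p=(\nu\,|\,i,j)$ with $i\ne j$, put $p^\dagger=(\nu\,|\,j,i)$. This is a path unless box $j$ is empty at $\nu$, which forces $j\equiv i+1\pmod N$ and $d_{ij}(\nu)\equiv1\pmod\ell$. If $p^\dagger$ is a path, we call the replacement of a subpath $p$ by $p^\dagger$ a \emph{swap}.

\begin{lem}\label{paths}
\textup{(1)} Paths with the same source, range and length are connected by swaps.

\textup{(2)} If $\lambda,\lambda+\hat I\in\V$, then some ordering of $I$ gives a path from $\lambda$.

\textup{(3)} A path of length at most $N$ with a repeated step is connected by swaps to a path with two equal adjacent steps.
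\end{lem}
\begin{proof}
(1) Such paths $p,q$ have the same multiset of steps. Let $i$ be the first step of $q$. Box $i$ is nonempty along $p$ until $i$ first occurs, so this occurrence can be swapped to the front. Now use induction on the length.

(2) By induction it suffices to find $i\in I$ whose box is nonempty at $\lambda$. This is clear if $|I|=N$. Otherwise take $i\in I$ with $i-1\notin I$. Then $b_i(\lambda)=b_i(\lambda+\hat I)+1>0$.

(3) Some index $h$ does not occur. Order the others as $h+1\prec h+2\prec\dots\prec h-1$. Adjacent steps $i,j$ with $j\prec i$ can be swapped, since $j\not\equiv i+1$. So we can sort the path.
\end{proof}

The Boltzmann weight of the $SU(N)_L$-SOS model \cite{JMO}, in the normalization of \cite{H}, is $w=\zeta^{-1}g$. Here $gp=tp$ for $p=(\nu\,|\,i,i)$, and
\begin{equation}\label{g}
gp=-\frac{t^{-d}}{[d]}\,p+\epsilon\,\frac{[d-1]}{[d]}\,p^\dagger
\qquad\bigl(p=(\nu\,|\,i,j),\ i\ne j,\ d=d_{ij}(\nu)\bigr).
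\end{equation}
Since $d-1=d_{ij}(\nu+\hat j)$, the coefficient of $p^\dagger$ is nonzero exactly when $p^\dagger$ is a path. In the two cases, the operator $U=g+t^{-1}$ is given by
\begin{equation}\label{U}
Up=[2]\,p,\qquad Up=\frac{[d-1]}{[d]}\,(p+\epsilon p^\dagger).
\end{equation}
From $[d-1]+[d+1]=[2][d]$ we get $U^2=[2]U$, that is, $g^{-1}=g-z$ with $z=t-t^{-1}$.

If the $m$-th step of a path $p$ from $\lambda$ is the $n$-th occurrence of $i$ in $p$, we give this step the \emph{label} $(i,n)$ and the \emph{content} $\ct_m(p)=\lambda_i-i+n$. Let $y_m$ be the diagonal operator with eigenvalues $y_m(p)=t^{2\ct_m(p)}$. The next lemma is well known (cf.\ \cite{JMO,Wenzl88}); we include a proof for completeness.

\begin{lem}\label{hecke}
\textup{(1)} A path $p$ is determined by its source and the sequence $(y_m(p))_m$.

\textup{(2)} We have $g_my_mg_m=y_{m+1}$.

\textup{(3)} We have $g_1g_2g_1=g_2g_1g_2$.
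\end{lem}
\begin{proof}
(1) Where two paths first differ, their contents differ by some $d_{ij}(\nu)$ with $\nu\in\V$ and $i\neq j$. This is not in $\ell\Z$.

(2) We must show that $y_{m+1}g_m-g_my_m=zy_{m+1}$. The off-diagonal entries vanish, because a swap exchanges the two contents. The diagonal entry of $g_m$ at $p$ is $z/(1-t^{2d})$, where $d=\ct_m(p)-\ct_{m+1}(p)$; for equal steps, $d=-1$. This is the required value.

(3) Let $Z=g_1g_2g_1-g_2g_1g_2$ on $X^3$. From $g^{-1}=g-z$ we get $Z=g_1g_2^{-1}g_1^{-1}-g_2^{-1}g_1^{-1}g_2$. Since $g_1$ commutes with $y_3$ and $g_2$ with $y_1$, Part (2) gives $Zy_1=y_3Z$. Reading all words backwards gives $y_1Z=Zy_3$. Also, $Z$ commutes with $y_1y_2y_3$. So a path $q$ occurring in $Zp$ has the eigenvalues of $p=(\lambda\,|\,i,j,k)$ in reverse order.

These three eigenvalues are distinct. Indeed, each difference of two contents is $\pm1$, $\pm2$, or a number $d_{ab}(\nu)$ with $a\ne b$ and $\nu$ a vertex of $p$; and $\ell\ge3$. Hence $q$ has the labels of $p$ in reverse order. This forces $i,j,k$ to be distinct and $q=(\lambda\,|\,k,j,i)$. The coefficient of this $q$ in both $g_1g_2g_1p$ and $g_2g_1g_2p$ is the product of $\epsilon[d-1]/[d]$ over $d=d_{ij}(\lambda),d_{ik}(\lambda),d_{jk}(\lambda)$. Thus $Z=0$.
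\end{proof}

\section{The algebra $\Sos(A_{N-1};t)_\epsilon$}

For $0\le k\le N$, let $\Omega^k=X^k/\sum_{m<k}\operatorname{im}U_m$. This is a comodule over $\HH(\G,\{w\})$. For a path $p$ with steps $i_1,\dots,i_k$, let $\Len(p)$ be the number of pairs $a<b$ with $i_a<i_b$.

\begin{prop}\label{ext}
If $\lambda,\mu\in\V$ and $\mu=\lambda+\hat I$ with $|I|=k$, then $p\mapsto(-\epsilon)^{\Len(p)}$ induces an isomorphism $\Omega^k(\lambda,\mu)\cong\C$. All other components of $\Omega^k$ vanish.
\end{prop}
\begin{proof}
By \eqref{U}, the relations of $\Omega^k$ say that a swap multiplies a path by $-\epsilon$, and that a path with equal adjacent steps is zero. A swap changes $\Len$ by $\pm1$. Now apply Lemma \ref{paths}.
\end{proof}

A path of length $N$ is closed exactly when its steps are distinct. Define $\beta\colon X^N\to\one$ by
\[
\beta(p)=\frac{(-\epsilon)^{\Len(p)}}{D(\lambda)}\,\lambda\quad\text{if $p$ is closed with source $\lambda$},
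\]
and $\beta(p)=0$ otherwise. By Proposition \ref{ext},
\begin{equation}\label{ker}
\beta\text{ is surjective},\qquad\ker\beta=\sum_{m<N}\operatorname{im}U_m.
\end{equation}
Moving the first step $i$ of a closed path to the end changes $\Len$ by $2i-N-1$. Hence, for a closed path $(\lambda\,|\,i,B)$ of length $N$,
\begin{equation}\label{rot}
(-\epsilon)^{\Len(\lambda\,|\,i,B)}=(-\epsilon)^{N-1}(-\epsilon)^{\Len(\lambda+\hat i\,|\,B,i)}.
\end{equation}

We put $\Sos=\Sos(A_{N-1};t)_\epsilon=\HH(\G,\{w,\beta\})$, and let $\CC$ be its comodule category.

\begin{rem}
This is Hayashi's algebra. His FRT algebra is $\HH(\G,\{w\})$, and he divides it by $\det-1$. Here $\det=\sum_{\lambda,\mu}\det\binom\lambda\mu$, and the elements $\det\binom\lambda\mu=e\binom\lambda\mu\det$ are the matrix coefficients of $\Omega^N$ in the basis which $\beta$ maps to $\V$. So $\det=1$ is equivalent to $\det\binom\lambda\mu=e\binom\lambda\mu$ for all $\lambda,\mu$, which says that $\beta$ is a comodule map. For $L=1$ the operator $w$ is a scalar, and $\det=1$ is the sign rule by which this case is defined in \cite[Example 2.1]{H}.
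\end{rem}

The following lemma is proved in Sect.~8, using only what precedes it.

\begin{lem}\label{key}
The maps $w$ and $\beta$ satisfy \eqref{slide}.
\end{lem}

By Lemma \ref{braid}, $\CC$ has a unique braiding with $c_{X,X}=w$.

\begin{lem}\label{faithful}
The exact functor $F(M)=\bigoplus_\mu M(0,\mu)$ is faithful on $\CC$. In particular, $M$ is simple if $\dim F(M)=1$.
\end{lem}
\begin{proof}
Suppose $F(M)=0$. Then $F(X^m\otimes M)\cong F(M\otimes X^m)=0$ for every $m$. Since every vertex is reached from $0$, we get $M=0$. Apply this to the image of a morphism, and to subcomodules and quotients of $M$.
\end{proof}

\begin{thm}\label{rep}
\textup{(1)} The category $\CC$ is semisimple. Up to isomorphism, its simple objects are comodules $L_\lambda$ $(\lambda\in\V)$, characterized by $\dim L_\lambda(0,\mu)=\delta_{\lambda\mu}$. Hence $\Sos\cong\bigoplus_\lambda\End_\C(L_\lambda)^*$ as coalgebras.

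\textup{(2)} The multiplicity of $L_\mu$ in $L_\lambda\otimes M$ is $\dim M(\lambda,\mu)$.

\textup{(3)} We have $L_0\cong\one$, $L_{\Lambda_k}\cong\Omega^k$ and
\begin{equation}\label{pieri}
L_\lambda\otimes\Omega^k\cong\bigoplus_{|I|=k,\ \lambda+\hat I\in\V}L_{\lambda+\hat I}.
\end{equation}
\end{thm}
\begin{proof}
Define comodule endomorphisms $J_1,\dots,J_n$ of $X^n$ by $J_1=\id$ and $J_{m+1}=g_mJ_mg_m$. On $F(X^n)$ we have $y_1=\id$, so $J_m=y_m$ there by Lemma \ref{hecke}(2). By Lemma \ref{faithful}, the $J_m$ commute, and $F$ is nonzero on each of their joint generalized eigenspaces. By Lemma \ref{hecke}(1), the decomposition into these subcomodules has the form
\[
X^n=\bigoplus_pL_p,\qquad F(L_p)=\C p,
\]
where $p$ runs over the paths of length $n$ from $0$. Each $L_p$ is simple, and $J_m$ acts on it by $y_m(p)$. By Lemma \ref{subq}, $\CC$ is semisimple and has no other simple objects.

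If $p$ and $p'$ differ by a swap, then a component of some $g_m$ is a nonzero map $L_p\to L_{p'}$. If $q$ is a closed path of length $N$ at the range of $p$, then a component of $\id\otimes\beta$ is a nonzero map $L_{p\cdot q}\to L_p$. Two paths from $0$ to $\lambda$ have lengths congruent modulo $N$. So, by Lemma \ref{paths}(1) and (2), $L_p$ depends only on the range of $p$. This proves (1), and shows that $L_\mu$ has multiplicity $\dim M(0,\mu)$ in any $M$.

Part (2) follows because $(L_\lambda\otimes M)(0,\mu)\cong M(\lambda,\mu)$. Part (3) then follows from Proposition \ref{ext}.
\end{proof}

Formula \eqref{pieri} is the Pieri rule which characterizes the fusion algebra of the $SU(N)_L$-WZW model \cite{GN}.

\section{Duals and ribbon structures}

Put $D_\iota(\lambda)=\iota^{|\lambda|}D(\lambda)$. For a graded space $M$, let $M^\vee(\mu,\lambda)=M(\lambda,\mu)^*$. It is a left dual of $M$ under the usual maps $\ev\colon M^\vee\otimes M\to\one$ and $\coev\colon\one\to M\otimes M^\vee$. Let
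\[
a_M\colon M\to M^{\vee\vee}=M,\qquad a_M=D_\iota(\mu)/D_\iota(\lambda)\ \text{ on }M(\lambda,\mu).
\]
This is a pivotal structure on graded spaces. It makes $M^\vee$ a right dual, under $\ev'=\ev_{M^\vee}(a_M\otimes\id)$ and $\coev'=(\id\otimes a_M^{-1})\coev_{M^\vee}$.

We use the following standard fact \cite[Proposition 8.10.12]{EGNO}. If $a$ is a spherical structure on a braided fusion category with Drinfeld morphism $u$, then $a=u\theta$ defines a ribbon twist $\theta$, whose quantum trace is the trace given by $a$.

\begin{prop}\label{ribbon}
The category $\CC$ is a ribbon category with pivotal structure $a$. For every $f\in\End(M)$ and $\lambda\in\V$,
\begin{equation}\label{trace}
\Tr_q(f)=\sum_\mu\frac{D_\iota(\mu)}{D_\iota(\lambda)}\,\Tr\bigl(f|_{M(\lambda,\mu)}\bigr).
\end{equation}
In particular, $\dim_qL_\lambda=D_\iota(\lambda)$.
\end{prop}
\begin{proof}
The nonzero components of $Y=\Omega^{N-1}$ are the lines $Y(\lambda+\hat i,\lambda)$, one for each edge $(\lambda\,|\,i)$. By \eqref{ker}, $\beta$ induces comodule maps $Y\otimes X\to\one$ and $X\otimes Y\to\one$, and both are perfect pairings. Identify $Y$ with $X^\vee$ so that the first is $\ev$. By \eqref{rot}, the ratio of the second pairing to the first on the edge $(\lambda\,|\,i)$ is
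\[
(-\epsilon)^{N-1}D(\lambda+\hat i)/D(\lambda).
\]
So the second is $(-\epsilon)^{N-1}\iota\,\ev'$, and $\ev'$ is a comodule map.

By semisimplicity there is then a nonzero comodule map $b\colon\one\to X\otimes X^\vee$. As a graded map, $b=(f\otimes\id)\coev$ with $f=(\id\otimes\ev)(b\otimes\id)$. This $f$ is a nonzero endomorphism of the simple comodule $X$, hence a scalar. So $\coev$ is a comodule map, and in the same way so is $\coev'$.

Thus $X$ has both duals in $\CC$, and $a_X$ is a comodule map. These properties pass to tensor products, direct sums and direct summands, hence to all objects. By uniqueness of duals of graded spaces, the left dual of any $M$ may be taken to be $(M^\vee,\ev,\coev)$. So $\CC$ is a pivotal fusion category.

Put $f_{\lambda\mu}=\Tr(f|_{M(\lambda,\mu)})$. The two traces of $f$ are scalars, since $\one$ is simple. Evaluating them at the vertices $\lambda$ and $\mu$ respectively, we find
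\[
\ev'(f\otimes\id)\coev=\sum_\mu\frac{D_\iota(\mu)}{D_\iota(\lambda)}f_{\lambda\mu},\qquad
\ev(\id\otimes f)\coev'=\sum_\lambda\frac{D_\iota(\lambda)}{D_\iota(\mu)}f_{\lambda\mu}.
\]
Multiplied by $\sum_\nu D(\nu)^2>0$, both become $\sum_{\lambda,\mu}D_\iota(\lambda)D_\iota(\mu)f_{\lambda\mu}$. Hence $a$ is spherical.
\end{proof}

The map $a_M$ is the action of Hayashi's modified ribbon functional $\mathcal M_\iota$. Hence $\CC$ is his ribbon category $\CC_{\Sos}(A_{N-1},t)^\iota_{\epsilon,\zeta}$.

\section{Complex conjugates}

In this section we assume that
\begin{equation}\label{unit}
t=\exp(\pm\pi i/\ell),\qquad\text{or}\qquad t=-\exp(\pm\pi i/\ell)\ \text{ with $\ell$ even}.
\end{equation}
We take $\iota=1$ in the first case and $\iota=(-1)^{N-1}$ in the second. For $0<n<\ell$, the sign of $[n]$ is $1$ and $(-1)^{n-1}$ respectively. Since $\sum_{i<j}(\lambda_i-\lambda_j)\equiv(N-1)|\lambda|\pmod2$, we have $D_\iota>0$ on $\V$.

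Following \cite{H}, define $\kappa(p)>0$ multiplicatively in $p$ by
\[
\kappa(\lambda\,|\,i)^2=\prod_{k>i}\frac{[d_{ik}(\lambda)][d_{ik}(\lambda)+1]}{[k-i][k-i+1]}.
\]
The right-hand side is positive by \eqref{alcove} for $\lambda$ and $\lambda+\hat i$. We declare the vectors $\kappa(p)p$ to be orthonormal. Let $\times$ be the antilinear multiplicative involution
\[
e\binom pq^{\times}=\frac{\kappa(p)^2}{\kappa(q)^2}\,e\binom qp
\]
of $\HH(\G)$. A comodule with an inner product is \emph{unitary} if $\times$ transposes its coefficient matrix in an orthonormal basis. Each $X^m$ is unitary.

A ribbon category with adjoints $f\mapsto f^*$ is \emph{unitary} \cite{Turaev} if
\[
c^*=c^{-1},\quad\theta^*=\theta^{-1},\quad\coev^*=\ev',\quad\ev^*=\coev',\quad\Tr_q(ff^*)\ge0.
\]

\begin{prop}\label{unitary}
The involution $\times$ descends to $\Sos$. The unitary $\Sos$-comodules form a unitary ribbon category $\CC^u$, and forgetting the inner product is a ribbon equivalence $\CC^u\to\CC$.
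\end{prop}
\begin{proof}
For paths $p$ and $p^\dagger$ as in \eqref{g}, we have $\kappa(p)^2/\kappa(p^\dagger)^2=[d+1]/[d-1]$. So $U$ is self-adjoint by \eqref{U}. Thus $g$ is normal with eigenvalues in $\{t,-t^{-1}\}$, and $w$ is unitary.

Multiplying \eqref{slide} by its adjoint gives $\id_X\otimes\beta\beta^*=\beta\beta^*\otimes\id_X$. Hence $\beta\beta^*$, which is a positive function on $\V$, takes the same value at both ends of each edge. It is therefore a constant. By \eqref{ker}, $\beta^*\beta$ is this constant times the orthogonal projection onto $\ker\sum_mU_m^2$. The projection is a polynomial in $\sum_mU_m^2$, so $\beta^*\beta$ is a comodule map. Since $\beta$ is surjective, $\beta^*$ is a comodule map.

In orthonormal bases, $\times$ takes the entries of $Ef-fE$ to those of $f^*E-Ef^*$. As $w^*$ and $\beta^*$ are comodule maps, $\times$ descends to $\Sos$. The same computation shows that the adjoint of any morphism of unitary comodules is a morphism. In particular, a unitary structure on a simple comodule is unique up to a positive factor. Subcomodules of a unitary comodule and their orthogonal complements are unitary comodules, because a block triangular coefficient matrix which $\times$ transposes is block diagonal.

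Therefore every comodule admits a unitary structure, and the unitary comodules are, up to isometry, the orthogonal sums of simple subcomodules of the $X^m$. It follows that they are closed under $\otimes$ and that $c$ is unitary. The inequality $\Tr_q(ff^*)>0$ for $f\ne0$ follows from \eqref{trace}.

Let $M$ be simple and unitary, and choose a unitary structure on $M^\vee$. The space of morphisms $M\otimes M^\vee\to\one$ is a line, so $\coev^*=r\,\ev'$ for a scalar $r$. Then $r\dim_qM=\coev^*\coev>0$, whence $r>0$. Rescale the inner product of $M^\vee$ so that $r=1$. Taking adjoints in the zigzag identities gives $\ev^*=\coev'$. Both equalities extend to orthogonal sums.

Finally, $\theta_M=(\id\otimes\ev')(c_{M,M}\otimes\id)(\id\otimes\coev)$. Its adjoint is the same expression with $c_{M,M}^{-1}$, which is $\theta_M^{-1}$.
\end{proof}

Two spherical structures differ by a sign on each simple object, so only one has positive dimensions. Thus $\CC^u$ is Hayashi's category $\CC^u_{\Sos}(A_{N-1},t)_{\epsilon,\zeta}$.

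\section{The modular tensor category}

We return to arbitrary parameters satisfying \eqref{param}, and put $\eta=\iota\epsilon^{N-1}$. Note that $\eta^N=1$. The \emph{$S$-matrix} of $\CC$ is
\[
S_{\lambda\mu}=\Tr_q(c_{L_\mu,L_\lambda}\,c_{L_\lambda,L_\mu}),
\]
and $\CC$ is \emph{modular} if $S$ is invertible. As in any ribbon fusion category, $S$ is symmetric, $S_{0\mu}=\dim_qL_\mu$, and
\[
\chi_\mu\colon[L_\lambda]\mapsto S_{\lambda\mu}/S_{0\mu}
\]
is a character of the Grothendieck ring \cite[Proposition 8.13.11]{EGNO}.

For $\mu\in\V$, define $x(\mu)=(x_1,\dots,x_N)$ by
\begin{equation}\label{x}
x_i=\zeta^{2N(\hat i\,|\,\mu+\rho)}=\epsilon^{N-1}\zeta^{-2|\mu|}\,t^{2\mu_i+N+1-2i},
\end{equation}
where $(\,|\,)$ is the inner product of $\mathbb R^N$. Then $x_1\cdots x_N=1$. Let $x_I=\prod_{i\in I}x_i$ and $e_k(x)=\sum_{|I|=k}x_I$.

\begin{lem}\label{hopf}
For $0<k<N$, we have $\chi_\mu(\Omega^k)=\eta^ke_k(x(\mu))$.
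\end{lem}
\begin{proof}
We have $c_{X,X^m}\,c_{X^m,X}=\zeta^{-2m}J_{m+1}$. By the twist axiom and induction, $\theta$ acts on $L_p\subset X^n$ by
\[
\theta_X^{\,n}\,\zeta^{-n(n-1)}\,y_1(p)\cdots y_n(p).
\]
Suppose $|I|=k$ and $\mu+\hat I\in\V$. Apply this formula to a path of length $|\mu|$ from $0$ to $\mu$, to its continuation by the steps in $I$, and to $(0\,|\,1,\dots,k)$. We find that the double braiding acts on the summand $L_{\mu+\hat I}$ of $L_\mu\otimes\Omega^k$ by
\[
\frac{\theta_{\mu+\hat I}}{\theta_\mu\,\theta_{\Lambda_k}}
=\zeta^{-2k|\mu|}\,t^{k(k-1)}\prod_{i\in I}t^{2(\mu_i+1-i)}
=\epsilon^{k(N-1)}\,t^{-k(N-k)}\,x_I.
\]

Let $\Delta(x)=\det(x_i^{N-j})=\prod_{i<j}(x_i-x_j)$, and let $T_I$ multiply each $x_i$ with $i\in I$ by $t^2$. Since $x_i/x_j=t^{2d_{ij}(\mu)}$, we have $\Delta(x)\ne0$ and
\[
D(\mu+\hat I)/D(\mu)=t^{-k(N-1)}\Delta(T_Ix)/\Delta(x).
\]
This vanishes if $\mu+\hat I\notin\V$. Hence
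\begin{equation}\label{sum}
\chi_\mu(\Omega^k)=\eta^k\,t^{-k(2N-k-1)}\sum_{|I|=k}x_I\,\Delta(T_Ix)/\Delta(x).
\end{equation}
By linearity in the rows,
\[
\sum_Iu^{|I|}x_I\,\Delta(T_Ix)=\det\bigl(x_i^{N-j}+u\,t^{2(N-j)}x_i^{N-j+1}\bigr)_{i,j}.
\]
Now use linearity in the columns. A term vanishes if it takes the second summand in column $j$ and the first in column $j-1$. So the coefficient of $u^k$ comes from taking the second summand in the first $k$ columns. It equals $t^{k(2N-k-1)}e_k(x)\Delta(x)$. Substitute this in \eqref{sum}.
\end{proof}

\begin{lem}\label{unique}
Given $x\in\C^N$, a function $f\colon\V\to\C$ satisfying
\begin{equation}\label{rec}
\sum_{|I|=k,\ \nu+\hat I\in\V}f(\nu+\hat I)=e_k(x)f(\nu)\qquad(\nu\in\V,\ 0<k<N)
\end{equation}
is determined by $f(0)$.
\end{lem}
\begin{proof}
Let $\lambda\in\V$ have $k>0$ nonzero parts, and take $\nu=\lambda-\Lambda_k$. Then \eqref{rec} expresses $f(\lambda)$ through values at weights which have smaller size $|\cdot|$, or have the same size and are lexicographically smaller.
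\end{proof}

For weights $\lambda,\mu$, define the symmetric kernel
\[
K(\lambda,\mu)=\sum_\sigma\operatorname{sgn}(\sigma)\,\zeta^{2N(\sigma(\lambda+\rho)\,|\,\mu+\rho)},
\]
where $\sigma$ runs over the permutations of the coordinates.

\begin{thm}\label{main}
The $S$-matrix of $\CC=\CC_{\Sos}(A_{N-1},t)^\iota_{\epsilon,\zeta}$ is the Kac--Peterson matrix
\begin{equation}\label{KP}
S_{\lambda\mu}=\eta^{|\lambda|+|\mu|}\,K(\lambda,\mu)/K(0,0).
\end{equation}
Here $\eta=\iota$ if $N$ is odd or $\epsilon=1$, and $\eta=-\iota$ if $N$ is even and $\epsilon=-1$. Replacing $L_\lambda$ by $L_\lambda^\vee$ in the definition of $S$ replaces $\zeta$ by $\zeta^{-1}$ in \eqref{KP}.

If $\zeta^2$ has order $N\ell$, in particular if $\zeta$ is a primitive $2N(N+L)$-th root of unity, then $\CC$ is a modular tensor category.
\end{thm}
\begin{proof}
By \eqref{pieri} and Lemma \ref{hopf}, the function $f_\mu(\lambda)=\eta^{|\lambda|}S_{\lambda\mu}$ satisfies \eqref{rec} for $x=x(\mu)$. The function $K(\,\cdot\,,\mu)$ does too. Indeed, $\sum_{|I|=k}K(\nu+\hat I,\mu)=e_k(x)K(\nu,\mu)$ by the definition of $K$. Moreover $K(\lambda,\mu)=0$ whenever $d_{ij}(\lambda)\in\ell\Z$ for some $i\ne j$, since $\zeta^{2N\ell}=1$ and so the terms for $\sigma$ and $\sigma\circ(i\,j)$ cancel. By \eqref{wall}, this removes the terms with $\nu+\hat I\notin\V$.

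As $K(0,\mu)=\Delta(x(\mu))\ne0$, Lemma \ref{unique} gives
\[
S_{\lambda\mu}=\eta^{|\lambda|}S_{0\mu}\,K(\lambda,\mu)/K(0,\mu).
\]
The case $\mu=0$ and symmetry give $S_{0\mu}=\eta^{|\mu|}K(0,\mu)/K(0,0)$. This proves \eqref{KP}.

By Proposition \ref{ext} and Theorem \ref{rep}, $(\Omega^k)^\vee\cong\Omega^{N-k}$. Also $e_{N-k}(x)=\overline{e_k(x)}$. So the characters $M\mapsto\overline{\chi_\mu(M^\vee)}$ and $\chi_\mu$ agree on every $\Omega^k$, and hence coincide by Lemma \ref{unique}. Since $S_{0\mu}$ is real, this proves the statement about duals.

The $f_\mu$ are nonzero joint eigenvectors of the operators on the left of \eqref{rec}. Thus $S$ is invertible if their systems of eigenvalues are distinct. Suppose that $\mu$ and $\nu$ give the same system. Since $e_N=1$ for both, $x(\mu)$ is a permutation of $x(\nu)$. If $\zeta^2$ has order $N\ell$, this means that
\[
v=\mu+\rho-\sigma(\nu+\rho)\in\ell\Z^N
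\]
for some $\sigma$. The coordinates of $v$ sum to zero, and by \eqref{alcove} any two of them differ by less than $2\ell$. So $v=0$. Both $\mu+\rho$ and $\nu+\rho$ have strictly decreasing coordinates, and therefore $\mu=\nu$.
\end{proof}

\begin{cor}
Let $t$ be as in \eqref{unit}, and let $\zeta$ be a primitive $2N(N+L)$-th root of unity with $\zeta^N=\epsilon^{N-1}t$. Then $\CC^u_{\Sos}(A_{N-1},t)_{\epsilon,\zeta}$ is a unitary modular tensor category.
\end{cor}
\begin{proof}
Combine Theorem \ref{main} with Proposition \ref{unitary}.
\end{proof}

\begin{rem}
The Kac--Peterson formula is printed in \cite{H} with $\zeta^{-1}$ in place of $\zeta$. By Theorem \ref{main}, that is the correct matrix for the convention which dualizes one label. For the definition of $S$ used here and in \cite{H}, the correct sign is the one in \eqref{KP}. For example, if $N=3$, $L=1$ and $\epsilon=1$, then $w=-\zeta^{-4}$ and $\dim_qX=1$. So $S_{\Lambda_1\Lambda_1}=\zeta^{-8}$, which is not real when $\zeta$ has order $24$. The entries $S_{\Lambda_q\Lambda_r}$ computed in \cite{H} agree with \eqref{KP}.
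\end{rem}

\section{Braiding with the determinant}

\begin{proof}[Proof of Lemma \ref{key}]
Fix $s=\pm1$ and put $T=(\id_X\otimes\beta)\,g_1^s\cdots g_N^s$. For $m<N$, the braid relation gives $g_1^s\cdots g_N^s\,U_m=U_{m+1}\,g_1^s\cdots g_N^s$. So $TU_m=0$, and by \eqref{ker},
\[
T=\gamma\circ(\beta\otimes\id_X)
\]
for a graded endomorphism $\gamma$ of $X$. The graph has no multiple edges, so $\gamma$ multiplies each edge by a scalar. Fix an edge $(\lambda\,|\,i)$ and denote its scalar also by $\gamma$. By \eqref{param}, we have to show that $\gamma=\epsilon^{N-1}t^s$.

Suppose $L\ge2$. At $\lambda$ there is a ball in box $i$ and a second ball in some box $h$, possibly with $h=i$. The steps $A=(h,h+1,\dots,i-1)$ carry the second ball to box $i$; here $A$ is empty if $h=i$. Let $B=(i+1,\dots,h-1)$ list the indices outside $A\cup\{i\}$ in cyclic order. Then
\[
q=(\lambda\,|\,A,i,i,B)
\]
is a path of length $N+1$ from $\lambda$ to $\lambda+\hat i$. Let its two steps $i$ have positions $m$ and $m+1$. We have
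\begin{equation}\label{test}
(\id_X\otimes\beta)\,g_1^s\cdots g_m^s\,q=\gamma\,(\beta\otimes\id_X)\,g_N^{-s}\cdots g_{m+1}^{-s}\,q.
\end{equation}

The map $\beta$ kills every path with a repeated step. On the left of \eqref{test}, $g_m^s$ gives the factor $t^s$, and then the only surviving term is the one in which the first $i$ is swapped all the way to the front. On the right, the only surviving term is the one in which the second $i$ is swapped all the way to the end. In both terms, $\beta$ is applied to the steps $(A,i,B)$: on the left at the vertex $\lambda+\hat i$, and on the right at $\lambda$.

Put $C_k=[d_{ik}(\lambda)+1]/[d_{ik}(\lambda)]$ for $k\ne i$, so that $\prod_{k\ne i}C_k=D(\lambda+\hat i)/D(\lambda)\ne0$. The operators $g$ and $g^{-1}$ have the same off-diagonal entries, which are given by \eqref{g}. For $k\in A$, the swap of $(k,i)$ has $d=-d_{ik}(\lambda)$ and contributes $\epsilon C_k$. For $k\in B$, the swap of $(i,k)$ has $d=d_{ik}(\lambda)+1$, because one step $i$ precedes it, and contributes $\epsilon C_k^{-1}$. After cancelling the common sign from $\beta$, equation \eqref{test} reads
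\[
\frac{t^s}{D(\lambda+\hat i)}\prod_{k\in A}\epsilon C_k=\frac{\gamma}{D(\lambda)}\prod_{k\in B}\epsilon C_k^{-1}.
\]
Hence $\gamma=\epsilon^{N-1}t^s$.

Suppose $L=1$. The vertices are $\Lambda_0,\dots,\Lambda_{N-1}$, and
\[
D(\Lambda_r)=\prod_{k=1}^r[N+1-k]/[k]=1.
\]
Every path of length two has the form $(\nu\,|\,j,j+1)$ and cannot be swapped, so $g=-t^{-1}$. Evaluate $T$ on the unique path of length $N+1$ from $\lambda$. By \eqref{rot} and $t^{N+1}=-1$, we get
\[
\gamma=(-t^{-1})^{sN}(-\epsilon)^{N-1}=\epsilon^{N-1}t^s.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Blanchet} C. Blanchet, Hecke algebras, modular categories and 3-manifolds quantum invariants, \emph{Topology} \textbf{39} (2000), 193--223.
\bibitem{CGP} S. Ciamprone, M. V. Giannone and C. Pinzari, A direct construction of the Kazhdan--Lusztig--Finkelberg equivalence, arXiv:2612.19159.
\bibitem{CE} D. Copeland and C. Edie-Michell, Cell systems for $\overline{\operatorname{Rep}(U_q(\mathfrak{sl}_N))}$ module categories, arXiv:2301.13172.
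\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor Categories}, Amer. Math. Soc., 2015.
\bibitem{GN} F. Goodman and T. Nakanishi, Fusion algebras in integrable systems in two dimensions, \emph{Phys. Lett. B} \textbf{262} (1991), 259--264.
\bibitem{HIOPT} L. K. Hadjiivanov, A. P. Isaev, O. V. Ogievetsky, P. N. Pyatov and I. T. Todorov, Hecke algebraic properties of dynamical $R$-matrices. Application to related quantum matrix algebras, arXiv:q-alg/9712026.
\bibitem{FA} T. Hayashi, Face algebras I. A generalization of quantum group theory, \emph{J. Math. Soc. Japan} \textbf{50} (1998), 293--315.
\bibitem{H} T. Hayashi, Face algebras and unitarity of $SU(N)_L$-TQFT, \emph{Comm. Math. Phys.} \textbf{203} (1999), 211--247; arXiv:math/9904082.
\bibitem{JMO} M. Jimbo, T. Miwa and M. Okado, Solvable lattice models related to the vector representation of classical simple Lie algebras, \emph{Comm. Math. Phys.} \textbf{116} (1988), 507--525.
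\bibitem{KW} D. Kazhdan and H. Wenzl, Reconstructing monoidal categories, \emph{Adv. Soviet Math.} \textbf{16} (1993), 111--136.
\bibitem{KS} C. Korff and C. Stroppel, The $\widehat{\mathfrak{sl}}(n)_k$-WZNW fusion ring: a combinatorial construction and a realisation as quotient of quantum cohomology, arXiv:0909.2347.
\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford Univ. Press, 1995.
\bibitem{ML} H. R. Morton and S. G. Lukac, The Homfly polynomial of the decorated Hopf link, arXiv:math/0108011.
\bibitem{Ocneanu} A. Ocneanu, Quantized groups, string algebras and Galois theory for algebras, in \emph{Operator Algebras and Applications}, Vol.~2, Cambridge Univ. Press, 1988, 119--172.
\bibitem{OV} A. Okounkov and A. Vershik, A new approach to representation theory of symmetric groups, \emph{Selecta Math.} \textbf{2} (1996), 581--605.
\bibitem{Pfeiffer} H. Pfeiffer, Fusion categories in terms of graphs and relations, arXiv:0912.0342.
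\bibitem{Turaev} V. G. Turaev, \emph{Quantum Invariants of Knots and 3-Manifolds}, de Gruyter, 1994.
\bibitem{Wenzl88} H. Wenzl, Hecke algebras of type $A_n$ and subfactors, \emph{Invent. Math.} \textbf{92} (1988), 349--383.
\bibitem{Wenzl98} H. Wenzl, $C^*$ tensor categories from quantum groups, \emph{J. Amer. Math. Soc.} \textbf{11} (1998), 261--282.
\bibitem{Wor} S. L. Woronowicz, Tannaka--Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups, \emph{Invent. Math.} \textbf{93} (1988), 35--76.
\end{thebibliography}
\end{document}
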